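\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{A Short Proof of the Delay Bound for Balanced Complex Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $[p,n,k]$ complex orthogonal design (COD) gives a space-time block code for
$n$ antennas with rate $k/p$ and decoding delay $p$. Balanced complex
orthogonal designs (BCODs) are a family of rate $1/2$ CODs introduced by Adams
\emph{et al}. Their conjecture that every BCOD with $2m$ columns has
$p\ge 2^m$ was settled by Liu, Li and Kan, and independently by Das. In this
paper, we give a short proof of this bound, which counts variables by a
doubling argument. The proof is the same for all $m$, and uses only two of the
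three conditions that define a BCOD.
\end{abstract}

\section{Introduction}

\emph{Complex orthogonal designs} (CODs) entered wireless communication
through the work of Alamouti \cite{Ala98} and of Tarokh \emph{et al}.\
\cite{TJC99}. The \emph{space-time block codes} built from them combine full
diversity with simple maximum-likelihood decoding. A COD with $p$ rows, $n$
columns and $k$ variables sends $k$ symbols over $n$ antennas in $p$ time
slots, so one wants the \emph{rate} $k/p$ to be large and the \emph{decoding
delay} $p$ to be small.

These two goals conflict. For $n=2m$, Liang \cite{Lia03} shows that the best
rate is $(m+1)/(2m)$, and Adams \emph{et al}.\ \cite{AKP07,AKM10} show that
this rate forces $p\ge\binom{2m}{m+1}$. At rate $1/2$ the delay can be much
smaller. Adams \emph{et al}.\ \cite{ADK11} define \emph{balanced complex
orthogonal designs} (BCODs) and construct them with $p=2^m$. By a reduction to
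real orthogonal designs, they prove that no BCOD does better unless $4$ divides
$m$, and they conjecture that this exception is unnecessary.

Liu, Li and Kan \cite{LLK15} prove $p\ge 2^m$ for every $m$. They pass to an
atomic (indecomposable) design and show that one pairing of the columns, their
\emph{standard form}, serves all the variables at once. They then generate the
zero patterns of the rows weight by weight, and finish with complement rows,
treating odd and even $m$ separately. Das \cite{Das16} obtains the bound
independently, for a slightly larger class of designs. Gao, Li and Kan
\cite{GLK22} use the bound and the standard form to show that there is only one
indecomposable BCOD with $2m$ columns, up to equivalence.

In this paper, we count variables instead of rows. We record the columns in
which each variable is conjugated, and observe that no $m-2$ columns determine
this record. A two-way branching can therefore be repeated $m-1$ times, which
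gives $2^{m-1}$ variables and hence $2^m$ rows. We never need the column
pairings of two variables to be compatible. As a result, the standard form,
atomic designs, complement rows and the parity of $m$ all drop out of the
proof.

The ingredients have earlier sources. The $B_j$ form is due to Liang
\cite{Lia03}. The local calculation in Lemma~\ref{lem:key} is a version of the
one inside the proof of \cite[Theorem~3.3]{LLK15}, where it serves to build the
standard form. The induction in Theorem~\ref{thm:delay} is the halving argument
for teaching sets \cite{DSZ10,WY12} (see also \cite[Section~1.2]{MSWY15}), read
as a lower bound. Our contribution is to notice that this calculation and this
induction already suffice. Everything we use is proved below.

Section~2 gives the definitions and the basic consequences of orthogonality.
Section~3 studies the \emph{conjugation pattern} of a variable, and Section~4
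derives the bound on the delay.

\section{Definitions and notations}

We write $[m]=\{1,\ldots,m\}$, and use $^*$ for conjugation and $^H$ for the
conjugate transpose. The parameters $p,n,k,m$ are positive integers.

\begin{definition}\cite{TJC99}
Let $G$ be a $p\times n$ matrix with entries in
$\{0,\pm z_1,\pm z_1^*,\ldots,\pm z_k,\pm z_k^*\}$. We call $G$ a
\emph{complex orthogonal design} $G[p,n,k]$ if
$$
G^HG=(|z_1|^2+\cdots+|z_k|^2)I_n .
$$
\end{definition}

The variable $z_j$ \emph{occurs} at every entry $\pm z_j$ or $\pm z_j^*$, and
it is \emph{conjugated} in the second case. We need two standard facts.

\begin{lemma}\label{lem:basic}
Let $G$ be a COD.
\begin{itemize}
\item[(1)] Every variable occurs exactly once in every column.
\item[(2)] If a row has nonzero entries $(x,y)$ in two distinct columns, then
another row has entries $\pm(-y^*,x^*)$ in those columns.
\end{itemize}
\end{lemma}
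\begin{proof}
The diagonal of $G^HG$ gives (1). For (2), the inner product of the two columns
vanishes as a polynomial in the $z_i$ and $z_i^*$. So the term $x^*y$ is
cancelled by another row, whose entries must be $\pm(x,-y)$ or
$\pm(-y^*,x^*)$. The first option is excluded by (1).
\end{proof}

Fix a variable $z_j$. By Lemma~\ref{lem:basic}, it occurs at most once in a
row, and so it occurs in exactly $n$ rows. Put first the $n_1$ columns that
contain $\pm z_j$, and then the $n_2$ columns that contain $\pm z_j^*$. Number
the $n$ rows so that $z_j$ occurs on the diagonal, and negate rows to make its
signs positive. Lemma~\ref{lem:basic}(2), with $x$ a diagonal entry, shows that
these rows are
$$
B_j=\begin{pmatrix} z_jI_{n_1} & M_j\\ -M_j^H & z_j^*I_{n_2}\end{pmatrix}
$$
for some $n_1\times n_2$ matrix $M_j$. This is Liang's \emph{$B_j$ form}
\cite{Lia03}.

\begin{definition}\cite{ADK11}\label{def:bcod}
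A COD $G[2k,2m,k]$ is \emph{balanced} (a BCOD) when the following hold.
\begin{enumerate}
\item Each row has exactly $m$ nonzero entries.
\item In each row, either all nonzero entries are conjugated or none is
(\emph{conjugation separation}).
\item For each $j$, the $B_j$ form can be arranged so that $M_j^T=-M_j$.
\end{enumerate}
\end{definition}

In the lemmas below, $G[p,2m,k]$ is any COD with $m\ge2$ that satisfies
Conditions 1 and 2.

\section{Conjugation pattern}

\begin{definition}
The \emph{conjugation pattern} of a variable is the set of columns in which it
is conjugated. Two variables \emph{agree} in a column if it belongs to both of
their patterns or to neither, and \emph{disagree} there otherwise. They
\emph{agree on} a set $X$ of columns if they agree in every column of $X$.
\end{definition}

We first locate the zeros of $M_j$. For a BCOD, the next lemma can be read off
from Conditions 1 and 3, but Condition 1 alone is enough.

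\begin{lemma}\label{lem:shape}
For each $j$, the $B_j$ form can be arranged so that $M_j$ is an $m\times m$
matrix whose zero entries are exactly its diagonal entries.
\end{lemma}
\begin{proof}
By Condition 1, applied to the rows of $B_j$, every row and every column of
$M_j$ has $m-1$ nonzero entries. Hence $n_1(m-1)=n_2(m-1)$, and $n_1=n_2=m$.
So $M_j$ has exactly one zero in each row and each column. Permuting the last
$m$ columns of $B_j$, and its last $m$ rows in the same way, moves these zeros
to the diagonal.
\end{proof}

The main step is that $m-2$ columns never determine a conjugation pattern.

\begin{lemma}\label{lem:key}
For every variable $z_j$ and every set $X$ of at most $m-2$ columns, some
variable agrees with $z_j$ on $X$ and disagrees with $z_j$ in some column.
\end{lemma}
\begin{proof}
The statement is unaffected by permuting rows or columns and by negating rows,
so we arrange $B_j$ as in Lemma~\ref{lem:shape}. The set $X$ misses at least
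two of the $m$ pairs of columns $\{u,m+u\}$, $u\in[m]$. After renumbering the
pairs, and the rows of $B_j$ with them, we may assume that it misses
$\{1,m+1\}$ and $\{2,m+2\}$.

The entry $M_j(1,2)$ is nonzero and shares a row with the entry $z_j$. By
Condition 2, it equals $\pm z_i$ for some $i$. Rows $1$ and $m+2$ of $B_j$ are
therefore as follows, where $\bullet$ marks a nonzero entry.
$$
\begin{array}{l|ccccc|ccccc}
 & 1 & 2 & 3 & \cdots & m & m+1 & m+2 & m+3 & \cdots & 2m\\ \hline
\text{row }1   & z_j & 0 & 0 & \cdots & 0
               & 0 & \pm z_i & \bullet & \cdots & \bullet\\
\text{row }m+2 & \mp z_i^* & 0 & \bullet & \cdots & \bullet
               & 0 & z_j^* & 0 & \cdots & 0
\end{array}
$$
Apply Lemma~\ref{lem:basic}(2) with $x$ the occurrence of $z_i$ in one of these
rows and $y$ a $\bullet$ in the same row. Row $1$ shows that columns
$m+3,\ldots,2m$ contain $\pm z_i^*$. Row $m+2$ shows that columns $3,\ldots,m$
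contain $\pm z_i$. Thus $z_i$ agrees with $z_j$ in all of these columns, which
include $X$. In column $1$ they disagree.
\end{proof}

\section{Minimal decoding delay}

The bound now follows by applying Lemma~\ref{lem:key} repeatedly.

\begin{theorem}\label{thm:delay}
Let $m\ge1$, and let $G[p,2m,k]$ be a BCOD, or more generally a COD satisfying
Conditions 1 and 2. Then $p=2k\ge2^m$.
\end{theorem}
\begin{proof}
Counting nonzero entries by rows and by columns gives $pm=2mk$, so $p=2k$. We
prove the following claim for $d=0,1,\ldots,m-1$ by induction.
\begin{quote}
For every variable $z_j$ and every set $X$ of at most $m-1-d$ columns, at least
$2^d$ variables agree with $z_j$ on $X$.
\end{quote}
For $d=0$, take $z_j$ itself. For $d\ge1$ we have $m\ge2$ and $|X|\le m-2$. By
Lemma~\ref{lem:key}, some $z_i$ agrees with $z_j$ on $X$ and disagrees with it
in a column $s$. By induction, at least $2^{d-1}$ variables agree with $z_j$ on
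$X\cup\{s\}$, and at least $2^{d-1}$ agree with $z_i$ on $X\cup\{s\}$. These
two groups are disjoint because of column $s$, and all their members agree with
$z_j$ on $X$. This proves the claim.

Taking $d=m-1$ and $X=\emptyset$ gives $k\ge2^{m-1}$.
\end{proof}

The BCODs constructed in \cite{ADK11} attain the bound, so the minimum delay is
exactly $2^m$.

We close with a comment on the hypotheses. Condition 3 was never used. We do
not claim priority for this extension: the result of Das \cite{Das16}, which we
know only through the account in \cite{GLK22}, also goes beyond BCODs.
Condition 2, on the other hand, cannot be removed. The classical recursion for
square CODs,
$$
G_1=(z_1),\qquad
G_{l+1}=\begin{pmatrix} G_l & z_{l+1}I\\ -z_{l+1}^*I & G_l^H\end{pmatrix},
$$
gives a COD $G_4[8,8,4]$ with four nonzero entries in each row. It satisfies
Condition 1 with $m=4$, and its delay is $8<2^4$.

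\end{document}
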